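\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\supp{\mathrm{supp}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\begin{document}

\title{High order G\^ateaux smoothness\\ implies Fr\'echet smoothness\\ in Banach spaces that do not contain $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $X$ be a Banach space that does not contain $c_0$ and let $p\ge2$ be an integer. We prove that if $X$ has a continuous $p$-times G\^ateaux differentiable bump function, then it has a bump function with Lipschitz $(p-1)$-th Fr\'echet derivative. The same is true for equivalent norms. It is enough to assume a pointwise Taylor estimate on each line separately, and the order of the estimate may be any real number greater than one.

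It follows that:

(a) the order of G\^ateaux smoothness of a separable space not containing $c_0$ is completely determined by its uniform Fr\'echet smoothness;

(b) a space with a continuous twice G\^ateaux differentiable bump contains $c_0$ or is superreflexive;

(c) a space with a continuous bump which is infinitely differentiable on every line contains $c_0$ or has a separating polynomial.
\end{abstract}

\bigskip\noindent
\textbf{2020 Math Subject Classification: 46B03, 46B20, 46G05, 46G25}

\section{Introduction}

The work of Kurzweil \cite{Kur} and of Bonic and Frampton \cite{BF} has led to a structure theory of Banach spaces with Fr\'echet smooth bump functions, see \cite[Chapter~V]{DGZ} and \cite[Chapter~5]{HJ}. Two dichotomies are central to it. Fabian, Whitfield and Zizler \cite{FWZ} proved that a space which has a bump with locally Lipschitz derivative contains $c_0$ or is superreflexive. Deville \cite{Dev} proved that an infinite-dimensional space with a $C^\infty$ bump contains $c_0$ or $\ell_{2j}$ for some $j\in\mathbb{N}$.

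The known obstructions to G\^ateaux smoothness of order greater than two are much more special. Most of them concern spaces with an uncountable symmetric basis, see \cite{MV,HT,MNZ} and the paper of Ivanov, Troyanski and Zlateva \cite{ITZ}, which is our starting point.

We show that in the absence of $c_0$ the G\^ateaux theory reduces to the Fr\'echet theory. Our hypothesis involves only one line at a time.

\begin{definition}\label{dfn:lines}
Let $q=m+\alpha$, where $m\in\mathbb{N}=\{1,2,\dots\}$ and $0<\alpha\le1$. A function $f:X\to\mathbb{R}$ has an \emph{expansion of order $q$ at $x$ along $h$} if there is a polynomial $\pi$ of one variable and of degree at most $m$ such that
$$
  f(x+th)=\pi(t)+O(|t|^q),\quad\text{as }t\to0.
$$
The function is \emph{$q$-smooth on lines} if this is so for all $x,h\in X$. For a norm the point $x=0$ is excluded.
\end{definition}

Nothing is assumed about the dependence of $\pi$, or of the remainder, on $x$ and $h$. For $p\ge2$, a function which is $p$-times G\^ateaux differentiable in any of the usual senses is $p$-smooth on lines.

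We say that a function is \emph{of class} $C^{m,\alpha}$ if it has bounded Fr\'echet derivatives of orders $0,\dots,m$ and the $m$-th one is $\alpha$-H\"older on the whole space. For a norm the derivatives are taken away from the origin and the bounds are required on its unit sphere.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space with no subspace isomorphic to $c_0$. Let $q=m+\alpha$, where $m\in\mathbb{N}$ and $0<\alpha\le1$.
\begin{itemize}
  \item[$\mathrm{(a)}$] If $X$ has a continuous bump which is $q$-smooth on lines, then $X$ has a bump of class $C^{m,\alpha}$.
  \item[$\mathrm{(b)}$] If $X$ has an equivalent norm which is $q$-smooth on lines, then $X$ has an equivalent norm of class $C^{m,\alpha}$.
\end{itemize}
In particular, for $p\ge2$, a continuous $p$-times G\^ateaux differentiable bump, respectively norm, yields a bump, respectively norm, of class $C^{p-1,1}$.
\end{theorem}

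The absence of $c_0$ is necessary, because either conclusion implies superreflexivity. The case $p=1$ has to be excluded, as $\ell_1$ shows. The class $C^{p-1,1}$ cannot be replaced by $p$-times Fr\'echet differentiability: for odd $p$ the space $\ell_p$ has a $p$-times G\^ateaux differentiable norm \cite{Tro} and no $p$-times Fr\'echet differentiable bump \cite{BF}.

For separable spaces the reverse passage, from $C^{p-1,1}$ to G\^ateaux smoothness of order $p$, is made by a known convolution argument \cite{FWZ,Bed}. So we get a characterisation.

\begin{theorem}\label{thm:separable}
Let $X$ be a separable Banach space with no subspace isomorphic to $c_0$ and let $p\ge2$ be an integer. Then $X$ has a continuous $p$-times G\^ateaux differentiable bump if and only if it has a bump of class $C^{p-1,1}$. It has an equivalent $p$-times G\^ateaux differentiable norm if and only if it has an equivalent norm of class $C^{p-1,1}$.
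\end{theorem}

Separability is needed here. For odd $p\ge3$ and uncountable $\Gamma$ the norm of $\ell_p(\Gamma)$ is of class $C^{p-1,1}$, but this space has no continuous $p$-times G\^ateaux differentiable bump \cite{MV}.

Both dichotomies mentioned above now hold for smoothness on lines.

\begin{theorem}\label{thm:super}
A Banach space $X$ is superreflexive if and only if it does not contain $c_0$ and has a continuous bump which, for all $x,h\in X$, has an expansion of some order $q(x,h)\in(1,2]$ at $x$ along $h$.

If $X$ does not contain $c_0$ and has a continuous twice G\^ateaux differentiable bump, then $X$ has an equivalent norm with modulus of smoothness of power type $2$.
\end{theorem}

McLaughlin, Poliquin, Vanderwerff and Zizler \cite{MPVZ} obtained the last conclusion for spaces with the Radon--Nikod\'ym property; see also \cite{DGZ2}. Without that property a space with such a bump was known to be Asplund, by a theorem of Vanderwerff \cite{Van}. These results are surveyed in \cite{HMZ}.

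\begin{theorem}\label{thm:infinite}
Suppose that for every integer $p\ge2$ the Banach space $X$ has a continuous bump which is $p$-smooth on lines. Then $X$ contains $c_0$ or has a separating polynomial. In the second case $X$ has a $C^\infty$ Fr\'echet smooth bump and, if it is infinite-dimensional, it contains $\ell_{2j}$ for some $j\in\mathbb{N}$.
\end{theorem}

Thus an infinite-dimensional space containing neither $c_0$ nor any $\ell_{2j}$ has a finite order of G\^ateaux smoothness. Known results on the Fr\'echet smoothness of concrete spaces can also be transferred. For example, Theorem~\ref{thm:infinite} and the main result of \cite{DGJ} show that for $1<r,s<\infty$ the space $L_r(L_s)$ has a continuous infinitely G\^ateaux differentiable bump exactly when $r$ and $s$ are even integers and $s$ divides $r$. The most basic example is the following.

\begin{corollary}\label{cor:lr}
Let $r\in[1,\infty)$ not be an even integer and let $p\in\mathbb{N}$. Each of the spaces $\ell_r(\mathbb{N})$ and $L_r[0,1]$ has a continuous $p$-times G\^ateaux differentiable bump if and only if $p\le r$.
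\end{corollary}

The order of $\ell_r(\mathbb{N})$, $r>2$, was asked for in \cite[Introduction]{ITZ}. For $2<r<3$, Nedelcheva and Zlatanov \cite{NZ} have recently excluded three times G\^ateaux differentiable Kadec norms on $\ell_r$.

Let us describe the proof of Theorem~\ref{thm:main}. The Baire theorem, applied to the pairs (point, direction), gives Fr\'echet smoothness on a dense open set; for the third order this is done in \cite{NZ}. To get a bump from this one would need a smooth cut-off function supported in that set, which is the very thing we are trying to construct. We therefore look for a set of smoothness which can be cut out by the function itself.

\begin{definition}\label{dfn:U}
For $f:X\to\mathbb{R}$, a non-empty finite set $A\subset X$ and $\eta>0$, put
$$
  U(A,\eta):=\{x\in X:\ |f(y\pm x)-f(y)|<\eta,\ \forall y\in A\}.
$$
Here and below a condition containing $\pm$ is required for both signs.
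\end{definition}

The core of the paper is the next theorem. It gives a bounded set $U(A,\eta)$ on which all the translates of $f$ that occur in the definition of this same set are uniformly smooth.

\begin{theorem}\label{thm:key}
Let $X$ be a Banach space with no subspace isomorphic to $c_0$, let $m\in\mathbb{N}$ and let $\Lambda\subset(0,1]$. Let $f:X\to\mathbb{R}$ be a continuous function such that $U(\{0\},\varepsilon_1)$ is bounded for some $\varepsilon_1>0$. Assume that for all $x,h\in X$ there is $\alpha\in\Lambda$ such that $f$ has an expansion of order $m+\alpha$ at $x$ along $h$.

Then there are $\alpha\in\Lambda$, a non-empty finite set $A\subset X$ and $\eta,\delta,C>0$ such that $U(A,\eta)$ is bounded and the $C^{m,\alpha}$-norm of $f$ is at most $C$ on each of the balls
$$
  B(y+x,\delta),\qquad y\in A,\ x\in U(A,\eta).
$$
\end{theorem}

To find $A$ we work with finitely many lines, each with a marked point. We move all of them by one perturbation, taken with both signs, which changes the values of $f$ at the marked points only a little. The perturbation is chosen so that as many marked points as possible have a large finite difference of order $m+1$ next to them. We then mark the nodes of these differences, so that later perturbations keep the differences large. By maximality, $f$ satisfies a uniform estimate at all the other marked points. If the process never stops, the lines accumulate to a line on which $f$ fails to have an expansion at some point. The accumulation point exists by the theorem of Bessaga and Pe\l czy\'nski \cite{BP}, which we use in the following form.

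\begin{fact}\label{fact:BP}
Let $X$ have no subspace isomorphic to $c_0$ and let $(x_j)_{j=1}^\infty\subset X$. If the set
$$
  \Big\{\sum_{j=1}^n\sigma_jx_j:\ n\in\mathbb{N},\ \sigma_j=\pm1\Big\}
$$
is bounded, then it is relatively compact.
\end{fact}

This is so because the series $\sum x_j$ is weakly unconditionally Cauchy, hence unconditionally convergent, and so its tails tend to zero uniformly in the signs. The idea of symmetrising a function over such sums is due to Fabian, Whitfield and Zizler \cite{FWZ}, who used it to pass from locally uniform to uniform smoothness. Lemma~\ref{lem:margin} below is a version of their argument. The new step is Proposition~\ref{prop:main}, in which no local uniformity is available.

If $X$ contains $c_0$, our results apply to every subspace of $X$ that does not. We do not know whether a continuous $p$-times G\^ateaux differentiable bump on such an $X$ always yields a bump with locally Lipschitz $(p-1)$-th derivative.

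Section~\ref{sec:prelim} contains notation and two lemmas on finite differences. Theorem~\ref{thm:key} is proved in Section~\ref{sec:uniform}, and the other results are derived from it in Section~\ref{sec:construct}.

\section{Preliminaries}\label{sec:prelim}

All spaces are real. We write $B(y,\delta)$ for the open ball with centre $y$ and radius $\delta$. A \emph{bump} is a function $b:X\to\mathbb{R}$ for which $\supp b:=\{x:\ b(x)\ne0\}$ is non-empty and bounded. A continuous polynomial $P$ is \emph{separating} if $P(0)=0$ and $\inf_{\|x\|=1}P(x)>0$.

As in \cite{ITZ}, we call $f$ \emph{$p$-times G\^ateaux differentiable} if for every $x$ there is a continuous polynomial $P_x$ of degree at most $p$ such that, for every $h$,
$$
  f(x+th)=f(x)+P_x(th)+o(t^p),\quad\text{as }t\to0.
$$
The definitions by iterated derivatives imply this one.

The \emph{$C^{m,\alpha}$-norm} of $f$ on a ball $V$ is the least $C$ such that
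$$
  \|D^jf(y)\|\le C\quad(0\le j\le m),\qquad \|D^mf(y)-D^mf(y')\|\le C\|y-y'\|^\alpha
$$
for all $y,y'\in V$. The derivatives are in the sense of Fr\'echet, and the norm is infinite if they do not exist. If $f_1,\dots,f_d$ have $C^{m,\alpha}$-norm at most $C$ on $V$ and $\Psi\in C^\infty(\mathbb{R}^d)$, then by the chain rule the $C^{m,\alpha}$-norm of $\Psi(f_1,\dots,f_d)$ on $V$ is bounded in terms of $C$, $m$ and $\Psi$ only.

The following known results are needed only for the consequences of Theorem~\ref{thm:main}.

\begin{fact}\label{fact:known}
(i) If $X$ has a bump of class $C^{1,\alpha}$, then it has an equivalent norm with modulus of smoothness of power type $1+\alpha$; in particular $X$ is superreflexive \cite{FWZ}, \cite[Section~V.3]{DGZ}.

(ii) A superreflexive space has an equivalent norm with modulus of smoothness of power type $1+\alpha$ for some $\alpha\in(0,1]$. It also has an equivalent norm such that, for some $r\ge2$ and $c>0$,
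\begin{equation}\label{eq:power}
  \|x+h\|^r+\|x-h\|^r\ge2\|x\|^r+c\|h\|^r,\quad\forall x,h\in X.
\end{equation}
Both statements are due to Pisier \cite{Pis}.

(iii) If $X$ is reflexive and $F:X\to\mathbb{R}\cup\{+\infty\}$ is lower semicontinuous, bounded below and has non-empty bounded domain, then $F+x^*$ attains its minimum for some $x^*\in X^*$. This is a case of Stegall's variational principle \cite{Ste}.
\end{fact}

We put $\Delta_uf(y):=f(y+u)-f(y)$, so that
$$
  \Delta_u^kf(y)=\sum_{j=0}^k(-1)^{k-j}\binom kj f(y+ju).
$$
The main construction will control $\Delta_u^kf$ only for $u$ in a narrow cone. The next two lemmas show that this is enough.

\begin{lemma}\label{lem:algebra}
For every $k\in\mathbb{N}$ there is $c>0$ such that for every $f:X\to\mathbb{R}$, all $y,u,v\in X$ and $0\le i\le k$,
$$
  |\Delta_v^i\Delta_u^{k-i}f(y)|\le c\,\sup\big\{|\Delta^k_{v+ju}f(y')|:\ 0\le j\le k,\ \|y'-y\|\le c(\|u\|+\|v\|)\big\}.
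$$
\end{lemma}

\begin{proof}
In the ring $\mathbb{R}[S,T]$ let $\mathfrak m$ be the ideal generated by $S-1$ and $T-1$, and let $J$ be the ideal generated by $(ST^j-1)^k$, $0\le j\le k$. We show that $\mathfrak m^k\subset J$.

Since $ST^j-1\equiv(S-1)+j(T-1)$ modulo $\mathfrak m^2$, we have
$$
  (ST^j-1)^k\equiv\sum_{l=0}^k\binom kl j^l(S-1)^{k-l}(T-1)^l\pmod{\mathfrak m^{k+1}}.
$$
The Vandermonde matrix $(j^l)_{j,l=0}^k$ is invertible, so $\mathfrak m^k\subset J+\mathfrak m^{k+1}$. Multiplying by $\mathfrak m$ and iterating, we get $\mathfrak m^k\subset J+\mathfrak m^{2k}$. As $T-1=(ST-1)-T(S-1)$, the ideal $\mathfrak m$ is also generated by $S-1$ and $ST-1$. The $k$-th powers of these two elements lie in $J$, so $\mathfrak m^{2k}\subset J$. Hence $\mathfrak m^k\subset J$.

Thus there are polynomials $R_{ij}$, depending only on $k$, such that
$$
  (S-1)^i(T-1)^{k-i}=\sum_{j=0}^kR_{ij}(S,T)\,(ST^j-1)^k.
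$$
It remains to substitute for $S$ and $T$ the operators of translation by $v$ and by $u$.
\end{proof}

The dyadic argument in the following proof goes back to Marchaud \cite{Mar}. For related converse Taylor theorems see \cite[Chapter~1]{HJ}.

\begin{lemma}\label{lem:cone}
Let $q=m+\alpha$ be as in Definition~\ref{dfn:lines}, let $k=m+1$ and let $\delta,L>0$. There are $\delta',C>0$, depending only on $q,\delta,L$, with the following property. Let $f:X\to\mathbb{R}$ be continuous and let $y_0,h\in X$, $\|h\|\le L$. Assume that
\begin{equation}\label{eq:cone}
  |f(y)|\le L\quad\text{and}\quad|\Delta^k_{s(h+u)}f(y)|\le Ls^q
\end{equation}
whenever $y\in B(y_0,\delta)$, $\|u\|\le\delta$ and $0<s\le\delta$. Then the $C^{m,\alpha}$-norm of $f$ on $B(y_0,\delta')$ is at most $C$.
\end{lemma}

\begin{proof}
We may take $y_0=0$. In this proof $C$ denotes various constants depending only on $q,\delta,L$, and ``small'' means smaller than a positive number depending only on $q,\delta,L$.

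Let $u\ne0$ be small, and put $s=k\|u\|/\delta$ and $v=sh$. For $0\le j\le k$ we have $v+ju=s(h+ju/s)$ and $\|ju/s\|\le\delta$. So Lemma~\ref{lem:algebra} with $i=0$ and \eqref{eq:cone} give
$$
  |\Delta_u^kf(y)|\le C\|u\|^q,\qquad\|y\|<\delta/2,\quad u\text{ small}.
$$
Applying Lemma~\ref{lem:algebra} again, with $i=1$, we get
\begin{equation}\label{eq:mixed}
  |\Delta_v\Delta_u^mf(y)|\le C(\|u\|+\|v\|)^q,\qquad\|y\|<\delta/4,\quad u,v\text{ small}.
\end{equation}

Fix a finite-dimensional subspace $Y\subset X$. Let $g$ be the convolution of $f|_Y$ with a $C^\infty$ probability density on $Y$ supported in $B(0,\delta/8)$. Until further notice all vectors are in $Y$. We have $|g(y)|\le L$ for $\|y\|<\delta/2$, and $g$ satisfies \eqref{eq:mixed} for $\|y\|<\delta/8$.

The polynomial $(T^2-1)^m-2^m(T-1)^m$ is divisible by $(T-1)^{m+1}$. Substitute for $T$ the translation by $se/2$, where $\|e\|\le1$ and $s>0$ is small. By \eqref{eq:mixed} with $u=v=se/2$,
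$$
  \big|s^{-m}\Delta^m_{se}g(y)-(s/2)^{-m}\Delta^m_{se/2}g(y)\big|\le Cs^\alpha,\qquad\|y\|<\delta/16.
$$
We add these inequalities for $s,s/2,s/4,\dots$. Since $g$ is smooth, this gives
\begin{equation}\label{eq:dyadic}
  \big|s^{-m}\Delta^m_{se}g(y)-D^mg(y)e^m\big|\le Cs^\alpha,\qquad\|y\|<\delta/16,
\end{equation}
where $e^m=(e,\dots,e)$. Taking here one fixed small $s$, we see that $|D^mg(y)e^m|\le C$ for $\|y\|<\delta/16$.

Let $\delta'\le\delta/32$ be small and let $y,y+v\in B(0,\delta')$, $v\ne0$. From \eqref{eq:dyadic} and \eqref{eq:mixed} with $s=\|v\|$,
$$
  |D^mg(y+v)e^m-D^mg(y)e^m|\le Cs^\alpha+s^{-m}|\Delta_v\Delta^m_{se}g(y)|\le C\|v\|^\alpha.
$$
By Taylor's formula the polynomial $s\mapsto\sum_{j<m}s^jD^jg(y)e^j/j!$ is bounded by $C$ on $[0,\delta/32]$. Therefore its coefficients are bounded by $C$. By polarisation, the $C^{m,\alpha}$-norm of $g$ on $B(0,\delta')\cap Y$ is at most $C$.

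Let the support of the density shrink to $0$. Then $g\to f|_Y$ locally uniformly, and by the Arzel\`a--Ascoli theorem $f|_Y$ has the same bound on $B(0,\delta')\cap Y$. This bound does not depend on $Y$, and the derivatives of the restrictions to different subspaces are compatible. So for $y\in B(0,\delta')\subset X$ and $0\le j\le m$ they define $j$-linear forms $A_j(y)$ on $X$, with $A_0=f$, such that
$$
  \|A_j(y)\|\le C,\qquad\|A_j(y+v)-A_j(y)\|\le C\|v\|^\alpha
$$
whenever $y,y+v\in B(0,\delta')$. Integrating along the segment $[y,y+v]$ inside finite-dimensional subspaces, we get for $j<m$
$$
  \|A_j(y+v)-A_j(y)-A_{j+1}(y)(v,\cdot)\|\le C\|v\|^{1+\alpha}.
$$
Hence $A_j$ is the $j$-th Fr\'echet derivative of $f$.
\end{proof}

\section{From Pointwise to Uniform Smoothness}\label{sec:uniform}

Throughout this section $X$, $m$, $\Lambda$, $f$ and $\varepsilon_1$ are as in Theorem~\ref{thm:key}, and $k=m+1$.

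Let $Z$ be the space of affine maps $z:\mathbb{R}\to X$, with the norm $\|z\|=\max\{\|z(0)\|,\|z(1)\|\}$. Fact~\ref{fact:BP} is valid in $Z$, as one sees by applying it to the values at $0$ and at $1$. We think of $(a,t)\in Z\times\mathbb{R}$ as the line $a$ with the marked point $a(t)$, and for $s>0$ we put
$$
  d(a,t,s):=\sum_{j=0}^k(-1)^{k-j}\binom kj f\big(a(t+js)\big).
$$
For a non-empty finite set $N\subset Z\times\mathbb{R}$ and $\varepsilon>0$ let
$$
  W(N,\varepsilon):=\big\{z\in Z:\ |f(a(t)\pm z(t))-f(a(t))|<\varepsilon,\ \forall(a,t)\in N\big\}.
$$
This is an open symmetric set containing $0$.

\begin{proposition}\label{prop:main}
There are $\alpha\in\Lambda$, a non-empty finite set $N\subset Z\times\mathbb{R}$ and $\varepsilon,\delta,L>0$ such that $W(N,\varepsilon)$ is bounded and
\begin{equation}\label{eq:tame}
  |d(a+z,t,s)|\le Ls^{m+\alpha},\quad\forall(a,t)\in N,\ \forall z\in W(N,\varepsilon),\ \forall s\in(0,\delta].
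\end{equation}
\end{proposition}

\begin{proof}
Choose a non-increasing sequence $(\alpha_n)_{n=1}^\infty$ in $\Lambda$ such that every element of $\Lambda$ is greater than or equal to some $\alpha_n$. Put
$$
  q_n:=m+\alpha_n,\qquad L_n:=n2^k(k+1)^k.
$$
Let $E_n$ be the set of all $(a,t)\in Z\times\mathbb{R}$ for which there is a polynomial $\pi$ of degree at most $m$ such that
$$
  |f(a(t+s))-\pi(s)|\le n|s|^{q_n},\quad\text{for }|s|\le1/n.
$$
By our assumption on $f$,
\begin{equation}\label{eq:cover}
  \bigcup_{n=1}^\infty E_n=Z\times\mathbb{R}.
\end{equation}
Suppose that $0<s\le1/(n(k+1))$ and $t-s\le t'\le t+(k+1)s$. Then $|t+js-t'|\le(k+1)s\le1/n$ for $0\le j\le k$. Since a difference of order $k$ annihilates the polynomials of degree at most $m$, and $q_n\le k$, we have for such $s,t,t'$
\begin{equation}\label{eq:En}
  (a,t')\in E_n\ \Longrightarrow\ |d(a,t,s)|\le L_ns^{q_n}.
\end{equation}

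We construct inductively finite sets $P_n,Q_n\subset Z\times\mathbb{R}$ and numbers $\varepsilon_n>0$, $\rho_n\in(0,1]$. We write
$$
  N_n:=P_n\cup Q_n,\qquad W_n:=W(N_n,\varepsilon_n),\qquad\delta_n:=\frac{\rho_n}{n(k+1)}.
$$
The set $P_n$ will consist of marked lines for which an estimate like \eqref{eq:tame} is already known, and $Q_n$ of those which are still being examined. The two sets need not be disjoint.

We start with $P_1=\emptyset$, $Q_1=\{(0,0),(0,1)\}$, $\rho_1=1$ and the given $\varepsilon_1$. If $z\in W_1$, then $z(0)$ and $z(1)$ lie in $U(\{0\},\varepsilon_1)$. So $W_1$ is bounded.

Let $P_n,Q_n,\varepsilon_n,\rho_n$ be constructed. Call a pair $(a,t)\in Z\times\mathbb{R}$ \emph{$n$-rough} if
$$
  |d(a,t,s)|>L_ns^{q_n}\quad\text{for some }s\in(0,\delta_n].
$$
For $z\in W_n$ put
$$
  I(z):=\{(a,t,\sigma):\ (a,t)\in Q_n,\ \sigma\in\{-1,1\},\ (a+\sigma z,t)\text{ is $n$-rough}\}.
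$$
Choose $z_n\in W_n$ so that $I(z_n)$ has the largest possible number of elements. For each $i=(a,t,\sigma)\in I(z_n)$ fix $s_i\in(0,\delta_n]$ such that
\begin{equation}\label{eq:witness}
  |d(a+\sigma z_n,t,s_i)|>L_ns_i^{q_n}.
\end{equation}
Define
\begin{eqnarray*}
  Q_{n+1}&:=&\{(a+\sigma z_n,\,t+js_i):\ i=(a,t,\sigma)\in I(z_n),\ 0\le j\le k\},\\
  P_{n+1}&:=&\{(a+\sigma z_n,t):\ (a,t)\in P_n,\ \sigma=\pm1\}\\
  &&\cup\ \{(a+\sigma z_n,t):\ (a,t)\in Q_n,\ \sigma=\pm1,\ (a,t,\sigma)\notin I(z_n)\},
\end{eqnarray*}
and let $\rho_{n+1}$ be the least of the numbers $\delta_n$ and $s_i$, $i\in I(z_n)$.

It remains to choose $\varepsilon_{n+1}$. By the continuity of $f$, every $w\in\overline{W_{n+1}}$ will satisfy
$$
  |f(a(t)\pm w(t))-f(a(t))|\le\varepsilon_{n+1},\quad\forall(a,t)\in N_{n+1}.
$$
The set $N_{n+1}$ contains $(a\pm z_n,t)$ for every $(a,t)\in N_n$, and it contains all the nodes of the differences \eqref{eq:witness}. The relation $z_n\in W_n$ and the conditions \eqref{eq:witness} are thus finitely many strict inequalities for the values of $f$ at the marked points of $N_{n+1}$. So we can take $\varepsilon_{n+1}>0$ so small that for all $w\in\overline{W_{n+1}}$ we have $z_n+w\in W_n$ and
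\begin{equation}\label{eq:persist}
  |d(a+\sigma z_n+w,t,s_i)|>L_ns_i^{q_n},\quad\forall i=(a,t,\sigma)\in I(z_n).
\end{equation}
As $W_n$ and $W_{n+1}$ are symmetric,
\begin{equation}\label{eq:nested}
  \pm z_n+\overline{W_{n+1}}\subset W_n.
\end{equation}
This completes the construction. All the sets $N_n$ are non-empty, and by \eqref{eq:nested} all the sets $W_n$ are bounded.

\medskip

\noindent\textsc{Claim 1.} If $(a',t)\in P_{n+1}$ and $w\in W_{n+1}$, then $(a'+w,t)$ is not $n$-rough.

First let $a'=a+\sigma z_n$, where $(a,t)\in Q_n$ and $(a,t,\sigma)\notin I(z_n)$. For every $w'\in W_{n+1}$ we have $z_n+w'\in W_n$, and \eqref{eq:persist}, applied to $\pm w'$, shows that $I(z_n+w')\supset I(z_n)$. By the choice of $z_n$ these two sets are equal. Taking $w'=\sigma w$ we get $(a,t,\sigma)\notin I(z_n+\sigma w)$. This says that $(a'+w,t)$ is not $n$-rough.

Now let $a'=a+\sigma z_n$, where $(a,t)\in P_n$. Then $n\ge2$ and we use induction on $n$. By \eqref{eq:nested}, $\sigma z_n+w\in W_n$, so $(a'+w,t)$ is not $(n-1)$-rough. Since $\delta_n\le\delta_{n-1}\le1$, $L_n\ge L_{n-1}$ and $q_n\le q_{n-1}$, it is not $n$-rough either.

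\medskip

\noindent\textsc{Claim 2.} $Q_{n+1}=\emptyset$ for some $n\in\mathbb{N}$.

Consider the closed sets
$$
  F_n:=\bigcup_{(a,t)\in Q_n}\big(a+\overline{W_n}\big)\times[t-\rho_n,t+\rho_n].
$$
An element of $F_{n+1}$ has the form $(a+\sigma z_n+w,t')$, where $i=(a,t,\sigma)\in I(z_n)$, $w\in\overline{W_{n+1}}$ and, because $\rho_{n+1}\le s_i$,
$$
  t-s_i\le t'\le t+(k+1)s_i.
$$
By \eqref{eq:En} and \eqref{eq:persist} this element is not in $E_n$. It is in $F_n$, because $\sigma z_n+w\in W_n$ and $|t'-t|\le(k+1)\delta_n\le\rho_n$. So
$$
  F_{n+1}\subset F_n\setminus E_n,
$$
and from \eqref{eq:cover} it follows that $\bigcap_{n=1}^\infty F_n=\emptyset$.

Assume that there is $(a_n,t_n)\in Q_n$ for every $n$. By construction $a_{n+1}=\sum_{j=1}^n\sigma_jz_j$ for some signs, which may depend on $n$. Applying \eqref{eq:nested} successively for $n,n-1,\dots,1$, we see that all such sums lie in the bounded set $W_1$. By Fact~\ref{fact:BP} they form a relatively compact set. Also $Q_n\subset F_n\subset F_1$, so $t_n\in[-1,2]$. Hence the sequence $(a_n,t_n)$ has a cluster point. The sets $F_n$ are closed and decreasing, so this point belongs to all of them. This contradiction proves Claim~2.

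\medskip

For $n$ from Claim~2 we have $N_{n+1}=P_{n+1}$. By Claim~1, \eqref{eq:tame} holds with $N=N_{n+1}$, $\varepsilon=\varepsilon_{n+1}$, $\delta=\delta_n$, $L=L_n$ and $\alpha=\alpha_n$.
\end{proof}

Since $f$ need not be uniformly continuous, decreasing $\varepsilon$ does not necessarily give a set at a positive distance from the complement of $W(N,\varepsilon)$. We get such a set by the argument of \cite{FWZ}. For $K\subset Z$ write
$$
  N+K:=\{(a+c,t):\ (a,t)\in N,\ c\in K\}.
$$

\begin{lemma}\label{lem:margin}
If $W(N,\varepsilon)$ is bounded, then there are a non-empty finite set $K\subset Z$ and $\eta>0$ such that
\begin{equation}\label{eq:margin}
  c+z+w\in W(N,\varepsilon),\quad\text{whenever }c\in K,\ z\in W(N+K,\eta),\ \|w\|\le\eta.
\end{equation}
\end{lemma}

\begin{proof}
We have $W(N,\varepsilon)=\{z:\ \Phi(z)<\varepsilon\}$, where $\Phi$ is the continuous function
$$
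  \Phi(z):=\max\{|f(a(t)+\sigma z(t))-f(a(t))|:\ (a,t)\in N,\ \sigma=\pm1\}.
$$
If $K$ is finite and $K=-K$, then by the triangle inequality
\begin{equation}\label{eq:Phi}
  \Phi(c\pm z)\le\Phi(c)+\eta,\quad\forall c\in K,\ \forall z\in W(N+K,\eta).
\end{equation}
Suppose that the lemma is false. Put $K_1=\{0\}$ and $\eta_n=2^{-n-1}\varepsilon$. Given $K_n$, take $c_n\in K_n$, $z_n\in W(N+K_n,\eta_n)$ and $w_n\in Z$ such that
$$
  \|w_n\|\le\eta_n,\qquad\Phi(c_n+z_n+w_n)\ge\varepsilon,
$$
and let $K_{n+1}=(K_n+z_n)\cup(K_n-z_n)$. Thus $K_{n+1}$ is the symmetric set of all sums $\sum_{j=1}^n\sigma_jz_j$. By \eqref{eq:Phi}, $\Phi\le\varepsilon/2$ on $\bigcup_nK_n$. So this union is bounded and, by Fact~\ref{fact:BP}, relatively compact. Let $z$ be a cluster point of the sequence $(c_n+z_n)$. Then $\Phi(z)\le\varepsilon/2$. Since $w_n\to0$, also $\Phi(z)\ge\varepsilon$, a contradiction.
\end{proof}

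\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:key}}}]
Take $\alpha,N,\varepsilon,\delta,L$ from Proposition~\ref{prop:main}, and then $K$ and $\eta$ from Lemma~\ref{lem:margin}. Decreasing $\delta$, we may assume that $(2+|t|)\delta\le\eta$ for all $(a,t)\in N$. Put
$$
  A:=\{a(t)+c(t):\ (a,t)\in N,\ c\in K\}.
$$
For $x\in X$ let $\bar x\in Z$ be the constant map with value $x$. Then $x\in U(A,\eta)$ if and only if $\bar x\in W(N+K,\eta)$. So $U(A,\eta)$ is bounded by \eqref{eq:margin}.

Fix $x\in U(A,\eta)$ and $y=a(t)+c(t)\in A$, where $(a,t)\in N$ and $c\in K$. Let $h=(a+c)(1)-(a+c)(0)$. Given $u,v\in X$ with $\|u\|,\|v\|\le\delta$, define $w\in Z$ by $w(\tau)=v+(\tau-t)u$. Then $\|w\|\le\eta$, so $z:=c+\bar x+w$ lies in $W(N,\varepsilon)$. Moreover,
$$
  (a+z)(t+\tau)=y+x+v+\tau(h+u),\quad\forall\tau\in\mathbb{R}.
$$
The definition of $W(N,\varepsilon)$ and \eqref{eq:tame} now give, for $0<s\le\delta$,
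$$
  |f(y+x+v)|\le|f(a(t))|+\varepsilon,\qquad|\Delta^k_{s(h+u)}f(y+x+v)|\le Ls^{m+\alpha}.
$$
Only finitely many vectors $h$ and numbers $f(a(t))$ occur here. So, after increasing $L$, Lemma~\ref{lem:cone} applies at $y_0=y+x$ with parameters that depend neither on $y$ nor on $x$. Its constants $\delta'$ and $C$ are the required radius and bound.
\end{proof}

\section{Construction of smooth bumps and norms}\label{sec:construct}

We can now write down the smooth bump and the smooth norm explicitly.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
(a) Let $f$ be the given bump. After a translation $f(0)\ne0$, and then $U(\{0\},|f(0)|)\subset\supp f$ is bounded. Apply Theorem~\ref{thm:key} with $\Lambda=\{\alpha\}$ and write $U=U(A,\eta)$. Take $\theta\in C^\infty(\mathbb{R})$ which vanishes outside $[-\eta/2,\eta/2]$ and has $\theta(0)=1$. Put
\begin{equation}\label{eq:bump}
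  b(x):=\prod_{y\in A}\theta\big(f(y+x)-f(y)\big)\,\theta\big(f(y-x)-f(y)\big).
\end{equation}
Then $b(0)=1$ and $\supp b\subset U$, so $b$ is a bump. Since $U=-U$, the $C^{m,\alpha}$-norms of $b$ on the balls $B(x,\delta)$, $x\in U$, have a common bound. A ball of radius $\delta/2$ either is contained in one of these balls, or misses $U$, in which case $b$ vanishes on it. So the same bound holds on every ball of radius $\delta/2$. Hence the derivatives of $b$ up to order $m$ are bounded on $X$, and $D^mb$ satisfies the H\"older condition for pairs of points at distance less than $\delta/2$. For the other pairs this condition follows from the boundedness of $D^mb$.

(b) Let $\|\cdot\|$ be the given norm and put $f(x)=\|x\|^{m+1}$. This function is continuous and convex, and $U(\{0\},1)$ is bounded. As $q\le m+1$, it is $q$-smooth on lines, the origin included. Apply Theorem~\ref{thm:key} with $\Lambda=\{\alpha\}$ and write $U=U(A,\eta)$. For each $y\in A$ choose a subgradient $x_y^*$ of $f$ at $y$, and put
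$$
  g(x):=\sum_{y\in A}\Big(f(y+x)+f(y-x)-2f(y)+x_y^*(x)^2\Big).
$$
The function $g$ is continuous, convex, even and non-negative, and $g(0)=0$. For each $y\in A$ the two numbers $f(y\pm x)-f(y)\mp x_y^*(x)$ are non-negative and their sum is at most $g(x)$. Also $x_y^*(x)^2\le g(x)$. Therefore
$$
  |f(y\pm x)-f(y)|\le g(x)+\sqrt{g(x)}.
$$
Choose $\gamma>0$ with $\gamma+\sqrt\gamma<\eta$. Then $\{g\le\gamma\}\subset U$, so $\{g\le\gamma\}$ is the unit ball of an equivalent norm $\nu$. The unit sphere of $\nu$ is $S:=\{g=\gamma\}$.

As $U$ is bounded and symmetric, the $C^{m,\alpha}$-norms of $g$ on the balls $B(x,\delta)$, $x\in U$, have a common bound. So $g$ is $C^m$ in a neighbourhood of $S$, and its derivatives of orders at most $m$ are bounded and $\alpha$-H\"older on $S$. By convexity,
\begin{equation}\label{eq:transversal}
  Dg(x)x\ge g(x)-g(0)=\gamma,\quad\forall x\in S.
\end{equation}
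The implicit function theorem, applied to the equation $g(x/\nu(x))=\gamma$, shows that $\nu$ is $C^m$ on $X\setminus\{0\}$ and
$$
  D\nu(x)=\frac{Dg(\hat x)}{Dg(\hat x)\hat x},\qquad\text{where }\hat x=\frac{x}{\nu(x)}.
$$
Differentiating this formula repeatedly, we see that for $1\le j\le m$ the derivative $D^j\nu(x)$ is obtained by sums and bounded multilinear operations from
$$
  \hat x,\qquad\frac1{\nu(x)},\qquad\frac1{Dg(\hat x)\hat x},\qquad D^ig(\hat x)\quad(1\le i\le j).
$$
In view of \eqref{eq:transversal} all these maps are bounded and $\alpha$-H\"older on $S$. Hence $\nu$ is of class $C^{m,\alpha}$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:separable}}}]
Both ``only if'' parts are contained in Theorem~\ref{thm:main}.

For norms the ``if'' part is due to Bedna\v r\'\i k \cite[Theorem~4.1]{Bed}: if the norm of a separable Banach space is $n$-times differentiable away from the origin and its $n$-th derivative is Lipschitz on the unit sphere, then the space has an equivalent $(n+1)$-times G\^ateaux differentiable norm.

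For bumps we recall the convolution argument, cf.\ \cite{FWZ}. Let $b$ be a bump of class $C^{p-1,1}$ with $b(0)\ne0$. Let $(h_n)_{n=1}^\infty$ be dense in the unit ball, and let $\xi_n$ be independent random variables with a common $C^\infty$ density supported in $[-1,1]$. For small $\varepsilon>0$ the function
$$
  g(x):=\mathbb{E}\,b\Big(x+\varepsilon\sum_{n=1}^\infty2^{-n}\xi_nh_n\Big)
$$
is a bump of class $C^{p-1,1}$. The map $G:=D^{p-1}g$ is the corresponding Bochner average of $D^{p-1}b$. In $G(x+th_n)$ a change of the variable $\xi_n$ moves $t$ into the density. So the directional derivative $\partial_{h_n}G(x)$ exists in norm and is continuous in $x$. Since $G$ is Lipschitz and the multiples of the $h_n$ are dense in $X$, the same is true of $\partial_hG(x)$ for every $h\in X$. Continuity in $x$ implies that $\partial_hG(x)$ is linear in $h$, and it is bounded in $h$ because $G$ is Lipschitz. So $G$ is G\^ateaux differentiable. By Taylor's formula on lines, $g$ is $p$-times G\^ateaux differentiable.
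\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:super}}}]
Suppose that $X$ does not contain $c_0$ and has a continuous bump $f$ with the stated expansions. We may assume that $f(0)\ne0$. Apply Theorem~\ref{thm:key} with $m=1$ and $\Lambda=(0,1]$. As in the proof of Theorem~\ref{thm:main}, formula \eqref{eq:bump} defines a bump of class $C^{1,\alpha}$ for some $\alpha\in(0,1]$. By Fact~\ref{fact:known}(i), $X$ is superreflexive. If $f$ is twice G\^ateaux differentiable, we take $\Lambda=\{1\}$, and the same fact gives a norm with modulus of smoothness of power type $2$.

Conversely, a superreflexive space does not contain $c_0$, and by Fact~\ref{fact:known}(ii) it has an equivalent norm which is $(1+\alpha)$-smooth on lines for some $\alpha\in(0,1]$. Composing this norm with a compactly supported $C^\infty$ function equal to $1$ near zero, we get the required bump.
\end{proof}

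Once Theorem~\ref{thm:main} is available, a separating polynomial is found by the usual variational argument, cf.\ \cite{FPWZ} and \cite[Chapter~V]{DGZ}.

\begin{lemma}\label{lem:polynomial}
Let the norm of $X$ satisfy \eqref{eq:power}. If $X$ has a continuous bump which is $q$-smooth on lines for some $q>r$, then $X$ has a separating polynomial and a $C^\infty$ bump.
\end{lemma}

\begin{proof}
By \eqref{eq:power} the space is uniformly convex. So it is reflexive and does not contain $c_0$. Write $q=m+\alpha$ and take a bump $b$ of class $C^{m,\alpha}$ from Theorem~\ref{thm:main}. Put $F=b^{-2}$ on $\supp b$ and $F=+\infty$ elsewhere. By Fact~\ref{fact:known}(iii) there is $x^*\in X^*$ such that $F-\|\cdot\|^r+x^*$ attains its minimum at some $x_0\in\supp b$. Together with \eqref{eq:power} this gives
$$
  F(x_0+h)+F(x_0-h)-2F(x_0)\ge c\|h\|^r,\quad\forall h\in X.
$$
By Taylor's formula the left-hand side is $P(h)+O(\|h\|^q)$ as $h\to0$, where $P$ is a continuous polynomial with $P(0)=0$. Since $q>r$, there is $\rho>0$ such that $P(h)\ge c\rho^r/2$ for $\|h\|=\rho$. So $h\mapsto P(\rho h)$ is a separating polynomial.

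Take $\theta\in C^\infty(\mathbb{R})$ with $\theta(0)=1$ which vanishes on $[c\rho^r/4,\infty)$. The function equal to $\theta\circ P$ on $B(0,\rho)$ and to $0$ elsewhere is a $C^\infty$ bump.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:infinite}}}]
If $X$ does not contain $c_0$, then it is superreflexive by Theorem~\ref{thm:super}. By Fact~\ref{fact:known}(ii) we may assume that \eqref{eq:power} holds. Lemma~\ref{lem:polynomial}, applied with an integer $q>r$, gives a separating polynomial and a $C^\infty$ bump. The last assertion now follows from the theorem of Deville \cite{Dev} quoted in the Introduction.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Corollary~\ref{cor:lr}}}]
For $p\le r$ there is even an equivalent $p$-times G\^ateaux differentiable norm. For $p=1$ this holds in every separable space \cite[Chapter~II]{DGZ}, for $p<r$ the canonical norm will do \cite{BF}, and the case of odd $p=r$ is in \cite{Tro}.

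Let $p>r$, so that $p\ge2$. As $\ell_r$ embeds in $L_r[0,1]$, it is enough to exclude a continuous $p$-times G\^ateaux differentiable bump on $\ell_r$. Suppose that there is one. If $r<2$, then by Theorem~\ref{thm:super} the space $\ell_r$ has an equivalent norm with modulus of smoothness of power type $2$. So it has type $2$, which is false. If $r>2$, then \eqref{eq:power} holds by Clarkson's inequality, and by Lemma~\ref{lem:polynomial} the space $\ell_r$ has a $C^\infty$ bump. This contradicts the theorem of Deville, because $\ell_r$ contains neither $c_0$ nor any $\ell_{2j}$.
\end{proof}

\end{document}
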